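# Splitting Dark Matter Degeneracies with Untagged Paleo-Detector Tracks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regions of dark matter parameter space that share every computed signature may still differ in their masses. The hAIthem framework recently proposed to split such regions with a halo-independent ratio of calcium and oxygen recoil endpoints in gypsum. That observable needs the identity of the nucleus behind each track, assumes one dark matter species, and has no error guarantee. We remove all three limitations. If the masses allowed by two regions form $n$ alternating blocks, we prove that track lengths alone, in $n$ minerals ordered by nuclear mass, split the regions with an error that falls exponentially with exposure. The guarantee is uniform over elastic couplings and over time-dependent halos, which may differ between species. The number $n$ cannot be lowered in general. One untagged mineral leaves the mass degenerate with the halo, whereas two minerals with ideal readout admit an explicit observable in which the halo cancels exactly. It gives confidence sets that are valid at every exposure and shrink as its inverse square root. Three minerals distinguish one species from two without a halo model. All results are analytic.

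## I. Introduction

A direct-detection signal would not by itself reveal the dark matter mass, because a light, fast population can produce the same recoils as a heavy, slow one. The problem is acute for paleo-detectors, minerals that record recoil tracks for up to a gigayear, since the halo they have crossed cannot be observed today.

Elsharkawy, Knapp-Perez, Bhimji and Ghosh met this problem in hAIthem [1]. Their framework finds viable parameter regions with a learned search, sorts them into a decision tree, and asks language-model agents for observables that split the degenerate leaves. Its featured new signature is the ratio of maximum Ca and O recoil energies in gypsum, together with a variant based on moments. Both require *tags*, meaning knowledge of which nucleus made each track. The authors leave open whether tagging is practical and, if it is not, whether another version of the observable exists.

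Earlier work covers parts of this question. Drees and Shan determined the mass by comparing two single-element targets [2]. The mapping of spectra to velocity space [3] later led to a nonparametric two-sample test [4]. Flexible halo fits [5–8] can treat realistic detectors, but they do not establish in advance that two masses are distinguishable. Paleo-detector mass forecasts use untagged tracks, but assume the Standard Halo Model (SHM) [9, 10]. Studies of two species also assume Maxwellian halos [11, 12]. The latest notes that one target cannot count species without a halo model, and does not pursue a halo-independent combination of targets [12].

We separate the question into two parts:

1. Which sets of untagged minerals can split two given regions for every halo?
2. Which function of the track lengths then measures the mass?

Our main result answers the first with a sharp count, for any number of species. To our knowledge this count is new even for conventional single-element detectors. We answer the second with an explicit recursion for track weights. These results improve the signature stage of Ref. [1]. We do not address its search benchmark, and we report no simulations.

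Section II gives the counting theorems and Section III constructs the mass observable. Section IV compares with earlier methods and applies the results to decision trees. Section V concludes. Proofs are in the appendices.

## II. Splitting Degenerate Leaves with Mass-Ordered Minerals

We label a dark matter particle by $\theta=(m,v,g)$: its mass, its speed, and couplings $g$ in a compact set. On a nucleus $N$ of mass $M_N$, it can deposit at most

$$E_N(m,v)=\frac{2\mu(M_N,m)^2v^2}{M_N},\qquad \mu(M,m)=\frac{Mm}{M+m}.\tag{1}$$

A *halo* is a finite positive measure $\nu$ on $\theta$, so it may contain many species. The recoil spectrum per unit exposure is

$$r_N(E)=\int d\nu(\theta)\,\omega_N(E,\theta)\,\mathbf 1[E\le E_N(m,v)].\tag{2}$$

For standard spin-independent (SI) scattering, $\omega_N=\xi_NA_N^2F_N^2(E)$. Here $\xi_N$ is the fraction of the total sample mass, $A_N$ the mass number and $F_N$ the form factor. In that case $d\nu=\sigma_p\overline{\rho f(v)}\,dv/(2m\mu_p^2v)$, where the bar averages the density times the speed distribution over the common age of the samples. Any time dependence is thus absorbed in $\nu$.

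Let $P_N(t|E)$ be the probability that a recoil is recorded with length greater than $t$. For $t$ above an analysis cut, the expected number of such tracks in mineral $k$ is $\mathcal E[S_k(t)+B_k(t)]$. Here $\mathcal E$ is the exposure, $B_k$ is the background, and

$$S_k(t)=\sum_{N\in k}\int dE\,r_N(E)P_N(t|E).\tag{3}$$

Counts are Poisson, and only the sum over nuclei is observed.

### A. Considered Halos, Responses and Backgrounds

Two regions, labeled $\pm$, allow masses in sets $\mathcal M_\pm$. Each is a finite union of compact intervals or points in $[m_{\min},m_{\max}]$, with $m_{\min}>0$. The hypothesis $\mathcal H_\pm$ contains every halo with masses in $\mathcal M_\pm$ and

$$v\le v_b,\qquad \nu(v\ge v_a)\ge\nu_0>0,\qquad \nu(\text{all})\le\nu_1 .\tag{4}$$

The middle condition requires some particles to be fast enough to detect. We make four assumptions.

1. **Interaction.** Each $\omega_N\ge0$ is jointly continuous and, for each $\theta$, positive for almost every $E<E_N(m,v)$. This allows Helm form factors and both the Higgs and kinetic-mixing portals of Ref. [1].

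2. **Response.** $P_N(t|E)$ is nondecreasing in $E$. Each energy $E'$ is either invisible, with $P_N(\cdot|E')=0$, or *visible*. Visible means that $P_N(t|E')>0$ for all $t$, and that $P_N(t|E)/P_N(t|E')\to0$ as $t\to\infty$ for every $E<E'$.

3. **Threshold.** Each mineral has a nucleus $N^*$ and a visible energy $E^*<E_{N^*}(m_{\min},v_a)$.

4. **Backgrounds.** These are finite sums of templates, with coefficients in a compact convex set and a positive mean in every length interval. As $t\to\infty$, the difference of any two allowed $B_k(t)$ is either $o(U_k^{\rm lo})$ or not $O(U_k^{\rm hi})$, where
$$U_k^{\rm lo}(t)=P_{N^*}(t|E^*),\qquad U_k^{\rm hi}(t)=\sum_{N\in k}P_N\big(t|E_N(m_{\max},v_b)\big).$$

Assumption 2 holds for the usual model of a strictly increasing range, a minimum length and Gaussian readout [10, 13]. It also holds for log-normal straggling of fixed width about a strictly increasing median. It can fail if lengths saturate, as Ref. [14] finds in olivine above about 200 keV.

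Assumption 4 holds for a known background. It also permits free normalizations for sources softer than a recoil at $E^*$, and for a source harder than every dark matter recoil.

### B. Counting the Minerals

Minerals are *ordered* if every track-forming nucleus of each is lighter than every track-forming nucleus of the next. Quartz (O, Si) and pyrite (S, Fe) are ordered. So are argon, germanium and xenon detectors.

If $\mathcal M_+$ and $\mathcal M_-$ intersect, the hypotheses share a halo and cannot be split. Otherwise their union falls into consecutive blocks $I_1<\dots<I_n$ that belong alternately to the two regions. We call $n$ the *interlacing number*. A light region against a heavy one has $n=2$. One species against a lighter and a heavier species has $n=3$.

**Theorem 1 ($n$ minerals suffice).** *Let two regions have interlacing number $n$, and take $n$ ordered minerals satisfying Assumptions 1–4. There is a finite binning of track lengths for which the sets $C_\pm$ of possible mean counts per unit exposure are disjoint. For this or any finer binning, let $(p,q)$ attain*

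$$D=\min_{p\in C_+,\,q\in C_-}\sum_i\big(\sqrt{p_i}-\sqrt{q_i}\big)^2>0.\tag{5}$$

*Given observed counts $o_i$, choose region $+$ when*

$$T_{\rm node}=\frac12\sum_i\Big[o_i\ln\frac{p_i}{q_i}-\mathcal E\,(p_i-q_i)\Big]>0.\tag{6}$$

*For every exposure and every allowed halo and background, the error probability is at most $e^{-\mathcal ED/2}$. Every test on the same bins has worst-case error at least $\frac14e^{-\mathcal ED}$.*

The passage from disjoint convex sets to Eq. (6) and its bounds is due to Goldenshluger, Juditsky and Nemirovski [15]. Our contribution is the disjointness, and hence $D>0$.

The reason for it is kinematic. On each nucleus, some block produces the most energetic recoil, and this block can only move upward as the nucleus gets heavier. It changes at most $n-1$ times, so at least one of the $n$ minerals contains no change. In that mineral one region reaches higher energies on every nucleus, and no tag is needed to see it. Compactness turns this statement about endpoints into one about finitely many bins (Appendix A).

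Equation (5) is a convex program. At error $\alpha$, the resulting node needs at most $2\ln(1/\alpha)/\ln[1/(4\alpha)]$ times the exposure of the best test on those bins. This factor is about 2.5 for $\alpha=10^{-3}$.

**Theorem 2 ($n-1$ do not suffice in general).** *Take SI scattering and any $n-1$ single-isotope targets with positive energy thresholds. For any two regions of interlacing number $n\ge2$, there are halos with masses in $\mathcal M_+$ and $\mathcal M_-$ that give identical, nonzero spectra in every target.*

Both halos satisfy Eq. (4) once its bounds are wide enough. No exposure can then split the regions, even with perfect energy resolution.

## III. Turning Track Lengths into Masses with Balanced Weights

We now specialize to SI scattering with smooth form factors. The true length is a smooth, unbounded range function $x_N(E)$ with positive derivative, and tracks shorter than $x_{\rm th}>0$ are lost. A particle of speed $v$ makes tracks of nucleus $N$ up to length

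$$y_N(v)=x_N\big(E_N(m,v)\big).$$

We say that a nucleus $L$ *leads* on a compact range of speeds if, throughout that range, $y_L>y_N$ for all other $N$ in the mineral and $F_L(E_L(m,v))\ne0$. This can be checked from range tables and form factors.

### A. One Mineral and Twin Halos

Gypsum contains O, S and Ca, so one might hope that its summed spectrum fixes the mass without tags. The next result rules this out.

**Theorem 3.** *Consider one mineral, with any readout that depends only on true length. Take masses $m,\tilde m$ and a continuous halo function $\eta_0(v)=\nu(\text{speed}\ge v)$ of bounded support. Suppose the same nucleus $L$ leads for both masses wherever $y_L$ lies between $x_{\rm th}$ and the longest track produced by $(m,\eta_0)$.*

*Then there are halos $\eta\ge\eta_0$ and $\tilde\eta$ for which $(m,\eta)$ and $(\tilde m,\tilde\eta)$ give identical spectra. If $\eta_0$ is continuously differentiable, as in the SHM, both tend uniformly to $\eta_0$ as $\tilde m\to m$.*

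The maximum speeds of the twins differ by the factor $\mu(M_L,m)/\mu(M_L,\tilde m)$. If oxygen leads, doubling the mass from 50 to 100 GeV lowers the maximum speed by only a factor 1.13.

### B. Constructing the Weights

Take two ordered minerals, $k=1,2$, and a compact mass interval $J$. For a trial mass $m_0\in J$, we seek weights $\phi_k(x)\ge0$ such that a particle of *any* speed contributes the same expected weight to both minerals.

Define $s_N=\mu(M_N,m)/\mu(M_N,m_0)$, and let $s_-$ and $s_+$ be its minimum and maximum over all nuclei and all $m,m_0\in J$. We assume that each mineral has a nucleus $L_k$ that leads on the window $[s_-v_a,s_+v_b]$ for every $m_0\in J$, with $y_{L_k}\ge x_{\rm th}$ there.

Evaluate $y_N$ at $m_0$, and put $W_N(v)=\omega_N(E_N(m_0,v))\,\partial_vE_N(m_0,v)$. For $v$ in the window, set

$$a_k(v)=\sum_{N\in k,\;N\ne L_k}W_N(v)\,\phi_k(y_N(v)),\qquad
\phi_k\big(y_{L_k}(v)\big)=\frac{1+\max(a_1,a_2)-a_k}{W_{L_k}(v)}.\tag{7}$$

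At all other lengths set $\phi_k=0$. Since $a_k$ involves only shorter tracks, Eq. (7) is solved upward from threshold. Taking the maximum keeps both weights nonnegative. The observable is

$$T(m_0)=\sum_{\text{tracks in }2}\phi_2(x)-\sum_{\text{tracks in }1}\phi_1(x)-b,\tag{8}$$

where $b$ is the expected background contribution to the difference of sums.

For confidence sets we use a Poisson version of the betting statistics of Ref. [16]. Let $\varphi_i$ be the signed weight of track $i$ in Eq. (8), and let $\Phi$ bound the weights for all $m_0\in J$. With any fixed $\mathcal E_0>0$, define

$$Y_\pm(m_0)=e^{\mp\lambda b}\prod_i(1\pm\lambda\varphi_i),\qquad \lambda=\frac{\min(1,\sqrt{\mathcal E_0/\mathcal E})}{2\Phi}.\tag{9}$$

**Theorem 4.** *Suppose lengths are read exactly, backgrounds are known, and one species of mass $m\in J$ has a halo satisfying Eq. (4). Let $M_1$ be the heaviest nuclear mass in mineral 1 and $M_2$ the lightest in mineral 2.*

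*(a) The mean $\langle T(m_0)\rangle$ vanishes at $m_0=m$. Elsewhere it has the sign of $m-m_0$, and*

$$|\langle T(m_0)\rangle|\ge\mathcal E\nu_0v_a\,\frac{m}{m_0}\,\frac{|m-m_0|\,(M_2-M_1)}{(m+M_1)(m+M_2)}.\tag{10}$$

*(b) The set $\{m_0\in J:\max(Y_+,Y_-)<2/\alpha\}$ contains $m$ with probability at least $1-\alpha$, at every exposure.*

*(c) Its expected length is $O(\mathcal E^{-1/2})$, uniformly over these halos.*

Thresholds and form factors are included exactly. In particular, the bias from mismatched energy cuts discussed in Ref. [2] does not arise.

## IV. Results

### A. Benchmarking the Observable

We first compare with the endpoint ratio of Ref. [1] in a setting that can be solved by hand. The task is to separate 50 GeV from 100 GeV, with pointlike nuclei, no threshold and no background. We use $M_{\rm O},M_{\rm Si},M_{\rm S},M_{\rm Ca},M_{\rm Fe}=14.9,\,26.1,\,29.8,\,37.2,\,52.1$ GeV.

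*Endpoint baseline.* We grant the baseline perfect tags and energies. The Ca/O endpoint ratios at the two masses are $R_1=1.383$ and $R_2=1.751$. The baseline chooses 100 GeV when the ratio of the largest observed energies exceeds a fixed cut. A cut above $R_2$ misclassifies a 100 GeV stream with probability tending to one, so consider a cut at or below $R_2$.

Let the mass be 50 GeV. Take a strong stream at $v_a$, with oxygen endpoint $E_0$, and add a weak stream at $\sqrt2\,v_a\le v_b$ that gives one O recoil on average. Its spectra are flat, so it gives $1/2$ an O recoil above $E_0$ on average. The mean number of Ca recoils above $R_2E_0$ is

$$\frac16\Big(\frac{40}{16}\Big)^2\frac{\mu_{\rm Ca}^2}{\mu_{\rm O}^2}\Big(1-\frac{R_2}{2R_1}\Big)=1.32 .$$

The baseline errs if there is no such O recoil and at least one such Ca recoil. This has probability $e^{-1/2}(1-e^{-1.32})\approx0.44$. The endpoint relation is halo-independent, but its worst-case error does not fall with exposure. The moment variant need not share this defect, although it still requires tags.

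*Untagged node.* Use quartz and pyrite, with one bin each. The count in a mineral is proportional to $\sum A_N^2\mu_N^2$ over its atoms, and the halo cancels in the ratio, as in Ref. [2]. Per formula unit, the pyrite-to-quartz ratio is 9.246 at 50 GeV and 11.278 at 100 GeV, a factor $\kappa=1.220$.

Choose the sample masses so that the two count ratios are $\kappa^{\mp1/2}$. The vectors $\sqrt p$ and $\sqrt q$ then meet at an angle $\beta$ with $\cos\beta=2/(\kappa^{1/4}+\kappa^{-1/4})$. If each hypothesis predicts at least $N_s$ tracks,

$$\mathcal ED\ge2N_s(1-\cos\beta)\approx2.47\times10^{-3}N_s .$$

The bound of Appendix A.3 shows that 5,700 untagged tracks give an error below $10^{-3}$ for every halo. This idealized number is not a sensitivity forecast. Table I compares the scope of the methods.

**Table I.** Methods for determining dark matter masses from recoils.

| Method | Works without tags | Halo | Species |
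|---|---|---|---|
| Ca/O ratio [1] | no | free | one |
| Two-target comparisons [2, 4] | single-element targets | free | one |
| Flexible likelihood fits [5–8] | in principle | fitted | one |
| Paleo-detector forecasts [9, 10] | yes | SHM | one |
| Two-species forecasts [11, 12] | single-element targets | Maxwellian | two |
| Theorem 1 | yes, with an error guarantee | free for each species | any number |

### B. Decision Trees over Multi-Component Lagrangians

The Lagrangians of Ref. [1] can contain several stable species. Theorem 1 applies to all masses in a region, including points that a search never probed.

**Corollary 1.** *Let a leaf hold $R$ regions with pairwise disjoint mass sets, each a union of at most $K$ intervals. Under Assumptions 1–4, $2K$ ordered minerals resolve the leaf at depth $R-1$. The error is at most $(R-1)e^{-\mathcal ED_{\min}/2}$, where $D_{\min}>0$ is the smallest pairwise value of $D$.*

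*Proof.* Every pair has $n\le2K$. Compare the surviving region with each remaining one in turn. An error requires the true region to lose one of its $R-1$ possible comparisons. ∎

The number of species can also be tested when the single-species mass is left free.

**Corollary 2.** *Take three ordered minerals satisfying Assumption 3 and the range and lead conditions of Section III B, with Gaussian readout and known backgrounds. Let two SI species with distinct masses in $J$ each have particles faster than $v_a$. No single SI species with mass in $J$ reproduces their three spectra, for any halos with $v\le v_b$.*

*Proof.* If the candidate mass $m_0$ differs from both true masses, then $n\le3$ and Lemma 2 below applies. Suppose instead that it equals one of them. Gaussian-smeared spectra are analytic and the smearing is injective, so equal observed spectra imply equal true-length spectra. By Eq. (C2), $\langle T(m_0)\rangle$ computed from these is zero for the candidate. It is nonzero for the true signal, because only the other species contributes. ∎

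Two single-isotope targets do not suffice for this task, by Theorem 2 with $n=3$. For species with independent halos, this answers the question of principle raised in Ref. [12].

## V. Conclusion and Outlook

The paleo-detector signature proposed by hAIthem has a version that needs no nuclear tags, provided a second, mass-ordered mineral is added. More generally, regions whose masses form $n$ alternating blocks can be split with $n$ ordered minerals, and in general with no fewer. The split has a guaranteed error for every halo in Eq. (4), and needs close to the least exposure possible on its bins. For one species and ideal readout, Eq. (7) gives an explicit mass observable with finite-sample coverage.

### Outlook

Practical reach remains to be established. We have proved $D>0$ for smeared responses with backgrounds, but have not evaluated it, and it may be small. That requires solving Eq. (5) with calibrated responses. Suitable minerals must also be radiopure, retain tracks and share an age; our examples illustrate only the ordering. Inelastic scattering changes Eq. (1) and needs a separate argument.

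Within an automated search, the interlacing number can be read directly from a leaf. Language-model agents could then be reserved for leaves whose mass ranges overlap.

## References

[1] I. Elsharkawy, V. Knapp-Perez, W. Bhimji and A. Ghosh, *Searching for BSM Experimental Signatures with Large Lagrangian Models*, arXiv:2609.38309.

[2] M. Drees and C.-L. Shan, arXiv:0803.4477.

[3] P. J. Fox, J. Liu and N. Weiner, arXiv:1011.1915.

[4] J. Herrero-García, Y. Müller and T. Schwetz, arXiv:1908.07037.

[5] B. J. Kavanagh and A. M. Green, arXiv:1207.2039.

[6] B. Feldstein and F. Kahlhoefer, arXiv:1403.4606.

[7] F. Kahlhoefer and S. Wild, arXiv:1607.04418.

[8] G. B. Gelmini, J.-H. Huh and S. J. Witte, arXiv:1707.07019.

[9] T. D. P. Edwards et al., arXiv:1811.10549.

[10] D. P. Theodosopoulos, K. Freese, C. Kelso and P. Stengel, arXiv:2608.10105.

[11] J. Herrero-García, A. Scaffidi, M. White and A. G. Williams, arXiv:1709.01945.

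[12] C. E. Yaguna, arXiv:2611.40076.

[13] S. Baum, T. D. P. Edwards, K. Freese and P. Stengel, arXiv:2106.06559.

[14] A. Fung, T. Lucas, L. Balogh, M. Leybourne and A. C. Vincent, arXiv:2504.08885.

[15] A. Goldenshluger, A. Juditsky and A. Nemirovski, arXiv:1311.6765.

[16] I. Waudby-Smith and A. Ramdas, J. R. Stat. Soc. B **86**, 1 (2024).

[17] D. M. Topkis, Oper. Res. **26**, 305 (1978).

[18] J. W. Pratt, J. Am. Stat. Assoc. **56**, 549 (1961).

## Appendix A: On the Sufficiency of Ordered Minerals

In both lemmas, $\nu_\pm$ are halos with masses in $\mathcal M_\pm$ and $v\le v_b$, and at least one has weight at $v\ge v_a$. Let $E_N^\pm$ be the maximum of $E_N(m,v)$ on the support of $\nu_\pm$, taken as zero for a zero measure.

### 1. Ordering the Endpoints

The first lemma uses the familiar monotonicity of maximizers of a supermodular function [17].

**Lemma 1.** *In at least one of the $n$ minerals, $E_N^+-E_N^-$ is nonzero and has the same sign for every nucleus.*

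*Proof.* For each block $I_i$ that carries weight at positive speed, let $Q_i(M)$ be the maximum of $v\,\mu(M,m)$ over the support of $\nu_++\nu_-$ with $m\in I_i$. For $M<M'$, the ratio

$$\zeta(m)=\frac{\mu(M',m)}{\mu(M,m)}=\frac{M'}{M}\,\frac{m+M}{m+M'}\tag{A1}$$

is strictly increasing in $m$. The quotient $Q_i(M')/Q_i(M)$ lies between the minimum and maximum of $\zeta$ on $I_i$. Hence, for $i<j$,

$$\frac{Q_j(M')}{Q_i(M')}>\frac{Q_j(M)}{Q_i(M)}.\tag{A2}$$

Say that a block *wins* on $N$ if it maximizes $Q_i(M_N)$, with ties allowed. By Eq. (A2), if $j$ wins on a nucleus, no $i<j$ wins on a heavier one.

Let $i_k$ and $j_k$ be the smallest and largest winners among the nuclei of mineral $k$. Ordering gives $i_{k+1}\ge j_k$. If $j_k>i_k$ for every $k$, then $j_n\ge i_1+n>n$, which is impossible. Some mineral therefore has one block as the sole winner on all its nuclei. Since the endpoint of block $i$ is $2Q_i(M_N)^2/M_N$, the claim follows. ∎

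### 2. From Endpoints to Spectra

**Lemma 2.** *For any allowed backgrounds $B^\pm$, there are $k$ and $t$ such that $S_k^+(t)+B_k^+(t)\ne S_k^-(t)+B_k^-(t)$.*

*Proof.* Take the mineral from Lemma 1, and suppose without loss of generality that $E_N^+>E_N^-$ for all its nuclei.

For $E'<E_N^+$, the function

$$\theta\mapsto\int_{E'}^\infty dE\,\omega_N(E,\theta)\,\mathbf 1[E\le E_N(m,v)]$$

is continuous and nonnegative. By Assumption 1 it is positive at a point in the support of $\nu_+$, so its integral $c_N(E')$ against $\nu_+$ is positive. Monotonicity of $P_N$ gives, for a finite constant $C$,

$$S_k^+(t)\ge c_N(E')P_N(t|E'),\qquad S_k^-(t)\le C\sum_{N\in k}P_N(t|E_N^-).\tag{A3}$$

A term in the last sum vanishes if $E_N^-$ is invisible. Otherwise choose $E'\in(E_N^-,E_N^+)$. This energy is visible, and Assumption 2 makes the term $o(S_k^+)$. Thus $S_k^+-S_k^-=(1-o(1))S_k^+$.

Because $E_{N^*}^+$ is the larger of the two endpoints, it is at least $E_{N^*}(m_{\min},v_a)>E^*$. Equation (A3) with $E'=E^*$ bounds $S_k^+$ below by a positive multiple of $U_k^{\rm lo}$. Monotonicity bounds it above by a multiple of $U_k^{\rm hi}$.

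The difference $S_k^+-S_k^-$ is therefore $O(U_k^{\rm hi})$ and is not $o(U_k^{\rm lo})$. By Assumption 4 it cannot equal $B_k^--B_k^+$ for all large $t$. ∎

### 3. Proof of Theorem 1

*Finite binning.* The sets $\mathcal H_\pm$ are convex. They are also weakly compact: they consist of bounded measures on a compact space, and a lower bound on the weight of the closed set $\{v\ge v_a\}$ survives weak limits. Each $S_k(t)$ is the integral of a continuous function of $\theta$, so it is weakly continuous in $\nu$.

Consider the compact space of tuples $(\nu_+,B^+,\nu_-,B^-)$. For each $(k,t)$, the tuples with unequal predictions at $(k,t)$ form an open set. By Lemma 2 these sets cover the space, so finitely many of them do.

Use the corresponding values of $t$ as bin edges, with an overflow bin in each mineral. Counts above an edge are sums of bin counts, so $C_+\cap C_-=\emptyset$, and this persists under refinement. Both sets are compact and convex, with positive entries. The minimum in Eq. (5) is thus attained and positive.

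*Error bounds.* We reproduce the argument of Ref. [15]. For any $z\in C_-$, optimality of $q$ gives

$$\sum_i(z_i-q_i)\big(1-\sqrt{p_i/q_i}\big)\ge0 .$$

For Poisson counts with means $\mathcal Ez_i$, it follows that

$$\begin{aligned}
\frac{\ln\langle e^{T_{\rm node}}\rangle}{\mathcal E}&=\sum_iz_i\big(\sqrt{p_i/q_i}-1\big)-\frac12\sum_i(p_i-q_i)\\
&\le\sum_i\Big(\sqrt{p_iq_i}-\frac{p_i+q_i}{2}\Big)=-\frac D2 .
\end{aligned}$$

Markov's inequality gives $\Pr(T_{\rm node}>0)\le e^{-\mathcal ED/2}$. Exchanging the regions bounds the other error.

Conversely, the Poisson laws $\mathsf P,\mathsf Q$ with means $\mathcal Ep,\mathcal Eq$ satisfy $\sum\sqrt{\mathsf{PQ}}=e^{-\mathcal ED/2}$. The two errors of any test sum to at least $\sum\min(\mathsf P,\mathsf Q)$. By Cauchy–Schwarz this is at least $\frac12(\sum\sqrt{\mathsf{PQ}})^2$, so one error is at least $\frac14e^{-\mathcal ED}$. ∎

## Appendix B: On Twin Halos

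### 1. Proof of Theorem 2

We may take the target masses distinct, $M_1<\dots<M_{n-1}$, since repeated masses impose the same condition. Choose $m_j\in I_j$ and set $c_{kj}=\ln[2\mu(M_k,m_j)]$ in fixed units.

Give species $j$ the density $h_j(u)$ in $u=\ln(v/v_*)$. Its maximum recoil momentum on target $k$ is $v_*e^{u+c_{kj}}$. By Eq. (2), the odd and even species give equal spectra if

$$\sum_{j=1}^n(-1)^jh_j(u-c_{kj})=0\qquad\text{for every }k.\tag{B1}$$

Let $h(u)=e^{-\gamma u}\,\mathbf 1[u\le0]$, and define

$$h_j(u)=\sum_\pi\operatorname{sgn}(\pi)\;h\Big(u-\sum_kc_{k\pi(k)}\Big).$$

The sum runs over bijections from $\{1,\dots,n-1\}$ to $\{1,\dots,n\}\setminus\{j\}$, with sign $+$ for the increasing one. Thus $h_j$ is a minor of a matrix of commuting shift operators, applied to $h$. The left side of Eq. (B1) is, up to sign, the expansion of a determinant with a repeated row. It therefore vanishes.

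It remains to show $h_j\ge0$. By Eq. (A1), removing an inversion from $\pi$ strictly increases $\sum_kc_{k\pi(k)}$. The increasing bijection thus attains a unique maximum $u_j$, exceeding all other values by at least some $\epsilon>0$. All terms vanish for $u>u_j$. For $u\le u_j$,

$$h_j(u)\ge e^{-\gamma(u-u_j)}\big[1-(n-1)!\,e^{-\gamma\epsilon}\big],$$

which is positive for large $\gamma$.

Choose $v_*$ so that every species gives recoils above threshold. Finally, discard the particles too slow to reach any threshold. This makes the measures finite without changing the observed spectra. ∎

### 2. Proof of Theorem 3

Describe a halo by $f(x)=\eta(y_L^{-1}(x))$. Any continuous, nonincreasing $f\ge0$ of bounded support defines a halo in this way. Let $f_0$ correspond to $(m,\eta_0)$, and let $x_{\rm top}$ be the top of its support.

The true-length spectrum is $\sum_Nw_N(x)f(\tau_N(x))$. Here $w_N=\omega_N\,dE/dx$ is independent of the dark matter mass, and $\tau_N=y_L\circ y_N^{-1}$. Tildes will denote quantities at mass $\tilde m$.

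Since $L$ leads, compactness gives $\delta>0$ such that $\tau_N(x),\tilde\tau_N(x)\ge x+\delta$ on $[x_{\rm th},x_{\rm top}]$ for $N\ne L$. The two spectra agree if $f$ and $\tilde f$ vanish above $x_{\rm top}$ and, on this interval,

$$f-\tilde f=d,\qquad d\equiv\sum_{N\ne L}\frac{w_N}{w_L}\big(\tilde f\circ\tilde\tau_N-f\circ\tau_N\big).\tag{B2}$$

Let $V(x)$ be the total variation of $d$ on $[x,x_{\rm top}]$, and set

$$f=f_0+\tfrac12(V+d),\qquad\tilde f=f_0+\tfrac12(V-d).\tag{B3}$$

Equations (B2) and (B3) define the functions downward in steps of $\delta$. On the first step $d=0$. On each later step, $d$ depends only on values already fixed, and is continuous and of bounded variation. The functions $V\pm d$ are continuous, nonnegative and nonincreasing. After finitely many steps we reach $x_{\rm th}$, below which we extend $f$ and $\tilde f$ as constants. This gives two halos satisfying Eq. (B2).

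For the limit, the same $\delta$ works for all $\tilde m$ near $m$. Let $V_j$ be the variation of $d$ over the first $j$ steps. Let $\varepsilon$ be the largest variation of $f_0\circ\tilde\tau_N-f_0\circ\tau_N$ on $[x_{\rm th},x_{\rm top}]$.

Composition with an increasing map does not increase variation. For a function vanishing at $x_{\rm top}$, multiplication by $w_N/w_L$ increases it by at most a fixed factor. Hence $V_1=0$ and $V_{j+1}\le C(V_j+\varepsilon)$. If $f_0$ is continuously differentiable, then $\varepsilon\to0$ as $\tilde m\to m$. So $f,\tilde f\to f_0$ uniformly, and therefore $\eta,\tilde\eta\to\eta_0$. ∎

## Appendix C: On the Balanced Weights

We prove Theorem 4.

*The recursion.* By compactness, there is $\delta>0$ such that $y_N(v)\le y_{L_k}(v-\delta)$ for every nonleading $N$, every $v$ in the window and every $m_0\in J$. Also, $W_{L_k}$ is bounded away from zero. Equation (7) therefore ends after finitely many steps of size $\delta$. It gives measurable, nonnegative weights that are bounded uniformly in $m_0$.

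Define the nondecreasing functions

$$G_N(v)=\int_0^{E_N(m_0,v)}dE\,\omega_N(E)\,\phi_k(x_N(E))=\int_0^vdv'\,W_N(v')\,\phi_k(y_N(v')).$$

They vanish below the window. Inside it, Eq. (7) gives $\sum_{N\in k}G_N'=1+\max(a_1,a_2)$ for both minerals. Thus, for all $v\le s_+v_b$,

$$\sum_{N\in1}G_N(v)=\sum_{N\in2}G_N(v)\equiv G(v),\tag{C1}$$

and $G'\ge1$ almost everywhere on the window.

*Part (a).* Since $E_N(m,v)=E_N(m_0,s_Nv)$,

$$\langle T(m_0)\rangle=\mathcal E\int d\nu\,\Big[\sum_{N\in2}G_N(s_Nv)-\sum_{N\in1}G_N(s_Nv)\Big].\tag{C2}$$

At $m=m_0$ every $s_N$ equals one, and the integrand vanishes by Eq. (C1). For nuclear masses $M_1<M_2$, direct subtraction gives

$$s_2-s_1=\frac m{m_0}\,\frac{(m-m_0)(M_2-M_1)}{(m+M_1)(m+M_2)}.\tag{C3}$$

If $m>m_0$, then $s_N$ increases with nuclear mass. With $M_1$ and $M_2$ as in the theorem, the integrand of Eq. (C2) is at least $G(s_2v)-G(s_1v)\ge0$. For $v\ge v_a$ both arguments lie in the window, so it is at least $(s_2-s_1)v_a$. If $m<m_0$, all these inequalities reverse. Integrating with Eq. (4) gives Eq. (10).

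*Part (b).* A Poisson process with mean measure $\Lambda$ satisfies

$$\Big\langle\prod_i(1\pm\lambda\varphi_i)\Big\rangle=\exp\Big(\pm\lambda\int\varphi\,d\Lambda\Big).$$

Hence $\langle Y_\pm\rangle=e^{\pm\lambda\langle T\rangle}$, which equals one at $m_0=m$. Both $Y_\pm$ are positive. By Markov's inequality, each reaches $2/\alpha$ with probability at most $\alpha/2$.

*Part (c).* Take $\mathcal E\ge\mathcal E_0$ and $m_0<m$; the other case uses $Y_-$. Since $\ln(1+z)\ge z-z^2$ for $|z|\le\frac12$,

$$\ln Y_+\ge X\equiv\lambda T-\lambda^2\sum_i\varphi_i^2 .$$

The weights are bounded, the expected number of tracks is $O(\mathcal E)$, and $\lambda^2\mathcal E$ is constant. With Eq. (10), this gives

$$\langle X\rangle\ge c_1\sqrt{\mathcal E}\,|m-m_0|-c_2,\qquad\operatorname{Var}X\le c_3 .$$

The positive constants are independent of $m$, $m_0$ and the halo.

The confidence set contains $m_0$ only if $X<\ln(2/\alpha)$. By Chebyshev's inequality, this has probability at most $\min\{1,C/[\mathcal E(m-m_0)^2]\}$, where $C$ depends on $\alpha$ and the $c_i$. The expected length is the integral of this probability over $m_0$ [18], and is therefore at most $4\sqrt{C/\mathcal E}$. ∎
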